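\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\allowdisplaybreaks[3]
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic stability of the plane Poiseuille flow]{Asymptotic stability of the 2D plane Poiseuille flow in a finite channel under perturbations of size $\nu^{1/3}$}
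\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Navier--Stokes equations near the plane Poiseuille flow in $\mathbb T\times[-1,1]$, with the Navier-slip boundary condition for the perturbation. We prove nonlinear enhanced dissipation and inviscid damping for all vorticity perturbations of size $c\nu^{\frac13}$ in $H^3$. This confirms a prediction of Chen, Jia, Wei and Zhang. The exponents known before were $\frac23$ and, under a parity assumption, $\frac58$. The proof carries the frequency-dependent temporal decomposition of Chen, Jin, Li and Miao over to a flow with a critical point and a nonlocal term. The streamwise derivative gained by this decomposition is then used to absorb the transport terms.
\end{abstract}
\maketitle

\section{Introduction}
The plane Poiseuille flow is the basic model of pressure-driven motion between two walls. It is the steady solution $v=(1-y^2,0)$, $p=-2\nu x$ of the Navier--Stokes equations
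\[
\pa_tv-\nu\Delta v+v\cdot\na v+\na p=0,\qquad \operatorname{div}v=0,
\]
which we pose in $\mathbb T\times[-1,1]$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$. Here $\nu>0$ is the viscosity.

We take periodic perturbations of $v$ and $p$, and impose the Navier-slip condition $u^{(2)}=\pa_yu^{(1)}=0$ at $y=\pm1$ on $u=v-(1-y^2,0)$. The average of $u^{(1)}$ is conserved. After a Galilean transformation and the reflection $x\mapsto-x$, this average is zero and the background flow is $(y^2,0)$. The vorticity $\om=\pa_yu^{(1)}-\pa_xu^{(2)}$ then solves
\begin{equation}\label{om}
\begin{cases}
\pa_t\om-\nu\Delta\om+y^2\pa_x\om-2\pa_x\Delta^{-1}\om+u\cdot\na\om=0,\\
u=(\pa_y,-\pa_x)\Delta^{-1}\om,\\
\om(t,x,\pm1)=0,\qquad \om|_{t=0}=\om^{in},
\end{cases}
\end{equation}
where $\Delta^{-1}$ carries the Dirichlet condition.

The transition threshold problem goes back to Trefethen et al.\ \cite{TTRD}; see \cite{BGM} for its mathematical formulation. Every solution of \eqref{om} is global and decays on the slow time scale $\nu^{-1}$. The relevant question, as in \cite{MZ,CJWZ}, is therefore to find the smallest $\gamma$ for which
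\[
\|\om^{in}\|_{H^s}\ll\nu^\gamma\quad\Longrightarrow\quad\text{enhanced dissipation and inviscid damping}.
\]

Let us recall what is known. For the Couette flow on $\mathbb T\times\mathbb R$, the exponent $\frac12$ of \cite{BVW} was lowered to $\frac13$ in \cite{MZ,WZ23}; see \cite{BH} for monotone flows. With Navier-slip walls, $\frac13$ was reached in \cite{WZ26} for the finite channel and in \cite{CLM} for the infinite channel. The latter result was extended to the Boussinesq system in \cite{CJLM}. For the Poiseuille flow, the critical point $y=0$ slows the enhanced dissipation rate from $\nu^{\frac13}$ to $\nu^{\frac12}$, and the known exponents are much larger. On $\mathbb T\times\mathbb R$ they are $\frac34+$ \cite{CEW}, $\frac23+$ \cite{DZ}, $\frac23$ \cite{LZZ} and $\frac58$ \cite{Zh}. For symmetric flows with no-slip walls, $\frac23$ was obtained in \cite{CLSZ}. For the system \eqref{om}, Ding and Lin proved $\gamma\le\frac34$ \cite{DL1} and then $\gamma\le\frac23$ \cite{DL2}. X.~Chen \cite{Ch} recently obtained $\frac58$ for the nonzero modes when the initial mean velocity is even and of size $O(\nu^{\frac16})$.

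Chen, Jia, Wei and Zhang \cite{CJWZ} found that vorticity depletion restores the exponent $\frac13$ for the Kolmogorov flow on a non-square torus. They predicted that the result of \cite{DL2} can also be improved to $\gamma\le\frac13$ \cite[Section 1.2.2]{CJWZ}. A similar expectation on $\mathbb T\times\mathbb R$ is expressed in \cite{Zh}. We prove the prediction for the channel.

Write $f_0$ for the $x$-average of $f$, and $f_{\neq}=f-f_0$.

\begin{theorem}\label{main}
There exist $c,\kappa,\nu_0,C>0$ with the following property. Let $0<\nu\le\nu_0$, and let $\om^{in}\in H^3$ vanish at $y=\pm1$ and satisfy
\[
\|\om^{in}\|_{H^3}\le c\nu^{\frac13}.
\]
Put $E_0=\|\om^{in}_{\neq}\|_{H^3}$. Then, for all $t\ge0$, the solution of \eqref{om} obeys the enhanced dissipation estimate
\[
\|\om_{\neq}(t)\|_{L^2}\le C\big((1+\nu t^3)^{-1}+\nu^{\frac13}|\ln\nu|\big)e^{-\kappa\sqrt\nu t}E_0
\]
and the inviscid damping estimates
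\begin{gather*}
\|u_{\neq}(t)\|_{L^2}\le C\big((1+t)^{-1}+\nu^{\frac13}|\ln\nu|\big)e^{-\kappa\sqrt\nu t}E_0,\\
\|e^{\kappa\sqrt\nu t}u_{\neq}\|_{L^2(0,\infty;L^2)}\le CE_0.
\end{gather*}
The mean stays close to the Dirichlet heat flow:
\[
\|\om_0(t)-e^{\nu t\pa_y^2}\om_0^{in}\|_{L^2}\le C\nu^{\frac13}|\ln\nu|E_0.
\]
\end{theorem}

\begin{remark}
No symmetry is assumed, and the smallness condition has no logarithmic loss. The exponent equals the best one known for the Couette flow in Sobolev spaces. We do not prove instability above $\nu^{\frac13}$.
\end{remark}

\textbf{Ideas and outline of the proof.} As in \cite{CJWZ,Ch,Zh}, the initial mean is put into the background. Let
\[
\bar\om=e^{\nu t\pa_y^2}\om_0^{in},\qquad U(t,y)=y^2+\pa_y\Delta^{-1}\bar\om,\qquad V(y)=U(0,y).
\]
Since $\pa_tU=\nu\pa_y\bar\om$, for small $c$ we have
\begin{equation}\label{shear}
\|U(t)-y^2\|_{C^2}+\|\bar\om(t)\|_{H^2}\le\nu^{\frac13},\qquad \|\pa_tU\|_{L^\infty}\le\nu^{\frac43}.
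\end{equation}
We use the quasi-linear method of Wei and Zhang \cite{WZ26} and write $\om=\bar\om+\om_L+\om_e$. For $k\neq0$, let $w_k$ solve the linearized Euler equation
\begin{equation}\label{PL}
\pa_tw_k+ik(y^2w_k-2\Delta_k^{-1}w_k)=0,\qquad w_k(0)=\om_k^{in}.\tag{$\mathrm{Poi_L}$}
\end{equation}
Following \cite{CJWZ}, we multiply it by an explicit viscous factor. Set $\om_{L,0}=0$ and
\begin{equation}\label{omL}
\om_{L,k}=m_kw_k,\qquad m_k=\exp\Big(-ikt(V-y^2)-\frac43\nu k^2t^3y^2-\nu|k|t^2\Big).
\end{equation}
Let $u_L,u_e$ be the velocities of $\om_L,\om_e$, let $\tilde u=u_L+u_e$, and put
\[
\cL=\pa_t-\nu\Delta+U\pa_x-2\pa_x\Delta^{-1},\qquad 
\mathfrak E=\cL\om_L+u_L\cdot\na\om_L+u_L^{(2)}\pa_y\bar\om .
\]
The remainder satisfies
\begin{equation}\label{Pe}
\begin{cases}
\cL\om_e+\tilde u\cdot\na\om_e+u_e\cdot\na\om_L+u_e^{(2)}\pa_y\bar\om+\mathfrak E=0,\\
\om_e(t,x,\pm1)=0,\qquad\om_e|_{t=0}=0.
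\end{cases}\tag{$\mathrm{Poi_e}$}
\end{equation}

For \eqref{PL} we need inviscid damping and vorticity depletion. Depletion was discovered in \cite{BM} and first proved in \cite{WZZ}; see \cite{BCJ} for recent sharp results. We derive the bounds we need from a second-order operator that almost commutes with the equation. It is the Poiseuille counterpart of the almost conserved quantity in \cite{CJWZ}; see also the vector field method of \cite{WZZhu}. The walls add a commutator that is not integrable in time, and we handle it with a time-dependent cut-off.

\medskip\noindent\textbf{\emph{Short times.}} For $t\le T_0:=\nu^{-\frac16}$ the energy estimate suffices.

\medskip\noindent\textbf{\emph{Long times.}} For $t>T_0$, the echoes come from the reaction term $tV'u_e^{(2)}\pa_x\om_L$. We treat it with the key idea of Chen, Jin, Li and Miao \cite[Section 3]{CJLM}. The forcing of the $k$-th mode is cut into time windows of length $(\nu k^2)^{-\frac13}$, the inviscid equation is solved on each window, and the pieces are superposed. This gains a streamwise derivative. Three points differ from the Couette case.

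\textbf{I.} In \cite{CJLM} the pieces are summed by using the decay of the semigroup across one window. That decay fails here, because the local dissipation rate $(\nu k^2y^2)^{\frac13}$ vanishes at $y=0$. We instead switch each piece off during the next window. This costs a weight $|V'|^{-\frac13}$, which the factor $V'$ in the reaction term pays for.

\textbf{II.} The nonlocal term $2\pa_x\Delta^{-1}$ is not small. To control it we prove a damping estimate for the forced transport equation that holds across the critical point (Lemma \ref{echo}).

\textbf{III.} We split $\om_e=\om_r+\om_b$, where $\om_r$ contains the response to the reaction term. Thanks to the gain, $\om_r$ can be estimated a quarter of a derivative above $L^2$. The damping of $\om_b$ is then needed only a quarter of a derivative below $L^2$. At that level the transport term is perturbative as long as $\om_e\ll\nu^{\frac9{14}}$, while the actual size of $\om_e$ is $O(\nu^{\frac23}|\ln\nu|)$.

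\medskip\noindent{\bf Notations.} We write $f=\sum_kf_k(y)e^{ikx}$, $\na_k=(\pa_y,|k|)$ and $\Delta_k=\pa_y^2-k^2$. The operator $\cL_k$ is $\cL$ on the $k$-th mode. A prime on a function denotes $\pa_y$. For functions of $y$, $\|\cdot\|$ and $\|\cdot\|_\infty$ are the $L^2$ and $L^\infty$ norms. In $L^pL^q$ the first exponent refers to time. Constants in $\lesssim$ are absolute, and $\nu$ is always small. Put
\[
\la t\ra=(1+t^2)^{\frac12},\quad \eta=(1+\nu t^3)^{-\frac12},\quad\Lambda=\la D_x\ra^{\frac14},\quad\cA f=f_0+e^{\kappa\sqrt\nu t}f_{\neq},
\]
where $\kappa\in(0,\frac12]$ is fixed in Lemma \ref{ST}. With $M_k=\|\Delta_k\om_k^{in}\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sum}
\sum_{k\neq0}|k|^{\frac14}M_k\lesssim E_0\le c\nu^{\frac13}.
\end{equation}
For $f\in H^1_0(-1,1)$ and $k\in\mathbb Z$, let
\[
\|f\|_{Z_k}^2=\nu\|\na_kf\|^2+\int_{-1}^1\big((\nu|k|)^{\frac12}+(\nu k^2y^2)^{\frac13}\big)|f|^2dy+|k|\|\na_k\Delta_k^{-1}f\|^2,
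\]
and let $Z_k'$ be the dual norm. On a given time interval, set
\begin{gather*}
\|f\|_{X_k}=\|f\|_{L^\infty L^2}+\|f\|_{L^2Z_k},\qquad
\|g\|_{X_k'}=\inf_{g=g_1+g_2}\big(\|g_1\|_{L^1L^2}+\|g_2\|_{L^2Z_k'}\big),\\
\|f\|_X^2=\sum_k\|f_k\|_{X_k}^2,\qquad\|g\|_{X'}^2=\sum_k\|g_k\|_{X_k'}^2.
\end{gather*}
Then
\begin{equation}\label{Xd}
\begin{gathered}
\Big|\int\la g,f\ra dt\Big|\lesssim\|g\|_{X'}\|f\|_X,\\
\|g\|_{X'}\lesssim\|g\|_{L^1L^2},\qquad\|\operatorname{div}G\|_{X'}\lesssim\nu^{-\frac12}\|G\|_{L^2L^2}.
\end{gathered}
\end{equation}
For $k\ne0$ and $s\in[\frac12,2]$ we have $\nu^{\frac{1+s}3}|k|^s\le(\nu|k|)^{\frac12}+\nu k^2$. Hence
\begin{equation}\label{Zs}
\nu^{\frac{1+s}6}|k|^{\frac s2}\|f\|\le\|f\|_{Z_k},\qquad\|g\|_{Z_k'}\le\nu^{-\frac{1+s}6}|k|^{-\frac s2}\|g\|.
\end{equation}
An integration by parts also gives
\begin{equation}\label{ZH}
\|g\|_{Z_k'}\le|k|^{-\frac12}\|\na_kg\|\qquad\text{for }g\in H^1_0,\ k\neq0.
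\end{equation}

\section{\texorpdfstring{Estimates for the system \eqref{PL} and the approximate solution}{Estimates for the approximate solution}}\label{S2}
This section contains all the bounds on $\om_L$. It uses the inequality \eqref{inv} from Section \ref{S3}. Nothing in Section \ref{S3} depends on the present section.

\begin{lemma}\label{Euler}
Let $k\ne0$, $\phi_k=\Delta_k^{-1}w_k$, $f_k=e^{ikty^2}w_k$ and $\ell=(1+|k|t)^{-\frac12}$. Then
\begin{gather}
k^2\la t\ra^2\|\phi_k\|+k^2\la t\ra^{\frac32}\|\phi_k\|_\infty+\la t\ra\|\na_k\phi_k\|_\infty\lesssim M_k,\label{damp}\\
\|\Delta_kf_k\|+\Big\|\frac{f_k'}{|y|+\ell}\Big\|+\Big\|\frac{f_k}{(|y|+\ell)^2}\Big\|\lesssim M_k.\label{depl}
\end{gather}
\end{lemma}
\begin{proof}
By conjugation we may take $k\ge1$, and we drop the index. The operator $\cR=y^2-2\Delta_k^{-1}$ is bounded on $H^2\cap H^1_0$, so $w$ is smooth in time with values in this space. With $D=\pa_y+2ikty$ and $B=y\pa_y+\frac12$, define
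\[
Jw=(D^2-k^2)w+8k^2t^2\phi=\Delta_kw+4iktBw-4k^2t^2\cR w,\qquad\cJ(t)=\|Jw\|.
\]

\textbf{Step 1: Coercivity.} Since $w$ and $\phi$ vanish at $\pm1$,
\[
\la D^2w,\phi\ra=\la w,D^2\phi\ra=\la\phi'',D^2\phi\ra+k^2\|D\phi\|^2.
\]
Expanding $D^2$ and using $-\operatorname{Re}\la\phi'',y^2\phi\ra=\|y\phi'\|^2-\|\phi\|^2$, we find $\operatorname{Re}\la\phi'',D^2\phi\ra=\|D\phi'\|^2-4k^2t^2\|\phi\|^2$. Therefore
\[
\operatorname{Re}\la Jw,\phi\ra=\|D\phi'\|^2+k^2\|D\phi\|^2+k^2\|\na_k\phi\|^2+4k^2t^2\|\phi\|^2.
\]
The left side is at most $\cJ\|\phi\|$, and $\Delta_kf=e^{ikty^2}(Jw-8k^2t^2\phi)$. It follows that
\begin{equation}\label{coer}
k^2(k+t)^2\|\phi\|+k(k+t)\big(\|D\phi'\|+k\|\na_k\phi\|\big)+\|\Delta_kf\|\lesssim\cJ.
\end{equation}

\textbf{Step 2: The wall values.} Let $h=\chi(y)e^{-k(1-y)}$, where $\chi$ is smooth, vanishes for $y\le\frac14$ and equals $1$ for $y\ge\frac12$. Green's formula reads
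\[
\phi'(1)=\int e^{-ikty^2}fh\,dy-\int\phi\,\Delta_kh\,dy,\qquad\text{and}\quad\|\Delta_kh\|\lesssim1.
\]
Because $f(1)=0$, two integrations by parts bound the first integral by $C(kt)^{-2}\|fh\|_{H^2}\lesssim(kt)^{-2}\|\Delta_kf\|$. This integral is also bounded by $C\|f\|\lesssim k^{-2}\|\Delta_kf\|$. The other wall is treated in the same way, so
\begin{equation}\label{wall}
|\phi'(\pm1)|\lesssim k^{-2}\la t\ra^{-2}\cJ.
\end{equation}

\textbf{Step 3: The bound for $\cJ$.} Let $H$ solve $\Delta_kH=0$ with $H(\pm1)=\pm\phi'(\pm1)$. From $\Delta_k(y\phi')=yw'+2w+2k^2\phi$ we get
\[
\Delta_k^{-1}(yw')=y\phi'-H-2\phi-2k^2\Delta_k^{-1}\phi.
\]
Consequently $[\cR,B]w=-2\cR w+2H+4k^2\Delta_k^{-1}\phi$. Also $[\cR,\Delta_k]w=-4Bw$. These two identities give
\[
(\pa_t+ik\cR)Jw=-8k^2tH-16k^4t\Delta_k^{-1}\phi.
\]
Let $\theta=\min\{1,\la t\ra^{\frac12}(1-|y|)\}$. Write the right side as $g_1+g_2$ with $g_1=-8k^2t(1-\theta)H$, so that $g_2\in H^1_0$. By \eqref{wall}, $\|H\|_\infty+k^{-\frac12}\|\na_kH\|\lesssim k^{-2}\la t\ra^{-2}\cJ$. Together with \eqref{coer}, this yields
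\[
\|g_1\|\lesssim\la t\ra^{-\frac54}\cJ,\qquad k^{-\frac12}\|\na_kg_2\|\lesssim\Big(\la t\ra^{-\frac34}+\frac{k^{1/2}}{k+t}\Big)\cJ.
\]
By \eqref{inv} and the Cauchy--Schwarz inequality,
\[
\cJ(t)^2\lesssim M_k^2+\int_0^t\Big(\la s\ra^{-\frac54}+\frac k{(k+s)^2}\Big)\cJ(s)^2ds.
\]
The integral of the weight is bounded uniformly in $k$, so Gr\"onwall's inequality gives $\cJ\lesssim M_k$. Now \eqref{damp} follows from \eqref{coer} and \eqref{A1}, applied to $\phi$ and to $e^{ikty^2}\phi'$. The bound on $\Delta_kf$ is contained in \eqref{coer}.

\textbf{Step 4: Depletion.} By \eqref{coer}, $\|\phi\|\lesssim\ell^4M_k$ and $k^2\|\phi\|\lesssim\ell^2M_k$. Hence, for a fixed $\varphi\in C_c^\infty(-1,1)$,
\begin{align*}
\Big|\int f\varphi(y/\ell)dy\Big|&=\Big|\int\phi\,\Delta_k\big(e^{ikty^2}\varphi(y/\ell)\big)dy\Big|\\
&\lesssim\ell^{\frac12}(\ell^{-2}+k^2)\|\phi\|\lesssim\ell^{\frac52}M_k.
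\end{align*}
The function $r=f-f(0)-yf'(0)$ satisfies $|r|\le|y|^{\frac32}\|f''\|$. Taking $\varphi$ even and then odd, we obtain $|f(0)|\lesssim\ell^{\frac32}M_k$ and $|f'(0)|\lesssim\ell^{\frac12}M_k$. Hardy's inequality $\|r/y^2\|+\|r'/y\|\lesssim\|f''\|$ completes the proof of \eqref{depl}.
\end{proof}

We write $\om_{L,k}=e^{-iktV}F_k$, $\psi_L=\Delta^{-1}\om_L$ and $\Gamma=\pa_y+tV'\pa_x$. Further, let
\[
\sigma=\nu^{\frac13}t,\quad\delta_k=(1+\nu k^2t^3)^{-\frac12},\quad M_k^*=e^{-\frac12\nu|k|t^2}M_k,\quad\zeta_k=m_k\phi_k-\psi_{L,k}.
\]

\begin{proposition}\label{app}
For $k\neq0$ and $j\in\{0,1\}$,
\begin{equation}\label{F}
\frac{k^2}{\eta^2}\|y^jF_k\|+\frac{|k|}\eta\|\na_k(y^jF_k)\|+\|\Delta_k(y^jF_k)\|\lesssim\delta_k^jM_k^*.
\end{equation}
Moreover,
\begin{gather}
|k|^{\frac12}\|\na_k\zeta_k\|\lesssim\la t\ra^{-2}(\sigma+\sigma^{\frac94})M_k^*,\label{zeta}\\
|k|^{\frac12}\|e^{\sqrt\nu t}\na_k\zeta_k\|_{L^2(0,\infty;L^2)}\lesssim\nu^{\frac13}M_k,\label{zeta2}\\
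\|\na_k\psi_{L,k}\|_\infty+\eta^{\frac32}\|(\Gamma\psi_L)_k\|\lesssim\la t\ra^{-1}M_k^*,\label{uL}\\
\|e^{\sqrt\nu t}u_L^{(2)}\|_{L^2(T_0,\infty;L^\infty)}\lesssim\nu^{\frac16}E_0.\label{uL2}
\end{gather}
\end{proposition}
\begin{proof}
\textbf{Step 1: The vorticity.} We have $F_k=e^{-\nu|k|t^2}Gf_k$ with $G=e^{-\frac43k^2\sigma^3y^2}$. On $[-1,1]$,
\[
|\pa_y^iG|\lesssim\delta_k^{-i}(1+|y|/\delta_k)^{-4}\quad(i\le2),\qquad\ell^2\le(1+\nu|k|t^2)\delta_k^2.
\]
The Leibniz rule and \eqref{depl} give $\|(y^jF_k)''\|\lesssim\delta_k^jM_k^*$ and $\|y^jF_k\|\lesssim\delta_k^{j+2}M_k^*$. Since $\|f_k\|\lesssim k^{-2}M_k$, we also have $\|y^jF_k\|\lesssim\delta_k^jk^{-2}M_k^*$. As $\min\{\delta_k,|k|^{-1}\}\sim\eta/|k|$, this proves the bounds on the first and third terms of \eqref{F}. The second follows from \eqref{A2}.

\textbf{Step 2: The velocity.} The function $\zeta_k\in H^1_0$ solves $\Delta_k\zeta_k=2(m_k'\phi_k)'-m_k''\phi_k$. With $s=k^2\sigma^3$ we have $\|G'\|_\infty\lesssim s^{\frac12}$, $\|G'\|\lesssim s^{\frac14}$ and $\|G''\|\lesssim s^{\frac34}$. By \eqref{shear},
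\[
\|m_k'\|_\infty\lesssim|k|(\sigma+\sigma^{\frac32})e^{-\nu|k|t^2},\qquad\|m_k''\|\lesssim k^2(\sigma+\sigma^{\frac94})e^{-\nu|k|t^2}.
\]
Thus \eqref{zeta} follows from \eqref{A5} and \eqref{damp}. Integrating in time gives the factor $\nu^{\frac13}+\nu^{\frac38}$, which proves \eqref{zeta2}.

Since $\sigma=t^{\frac13}(\nu t^2)^{\frac13}$, the same bounds show that
\[
\|\na_k\zeta_k\|_\infty+\|m_k'\phi_k\|_\infty\lesssim\|m_k'\|_\infty\|\phi_k\|_\infty+\|m_k''\|\|\phi_k\|\lesssim\la t\ra^{-1}M_k^*.
\]
This gives the first part of \eqref{uL}. The second follows from it and from
\[
|k|t\|\psi_{L,k}\|\le|k|t\big(\|m_k\phi_k\|+\|\zeta_k\|\big)\lesssim\la t\ra^{-1}(1+\sigma^{\frac94})M_k^*.
\]
Finally, $|k|\|\psi_{L,k}\|_\infty\lesssim\la t\ra^{-\frac32}M_k^*+|k|^{\frac12}\|\na_k\zeta_k\|$. With \eqref{zeta2}, \eqref{sum} and $T_0^{-1}=\nu^{\frac16}$, we get \eqref{uL2}.
\end{proof}

Next we bound the error made by $\om_L$. From now on, $\cE_0=\nu^{\frac13}|\ln\nu|E_0$.

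\begin{proposition}\label{err}
We have $\|\mathfrak E\|_{L^1(0,T_0;L^2)}\lesssim\cE_0$. On every time interval, $\|\Lambda\cA\mathfrak E\|_{X'}\lesssim\cE_0$.
\end{proposition}
\begin{proof}
From \eqref{PL} and \eqref{omL}, $\cL_k\om_{L,k}=e^{-iktV}R_k+2ik\zeta_k$, where
\begin{align*}
R_k={}&\nu k^2t^2\big((V')^2-4y^2\big)F_k+i\nu kt(2V'F_k'+V''F_k)\\
&-2\nu|k|tF_k-\nu\Delta_kF_k+ik(U-V)F_k.
\end{align*}
We use \eqref{shear}, \eqref{F}, $\delta_k\le\eta$ and $\sigma\eta\le1$ to find
\[
\|R_k\|\lesssim\big(\nu^{\frac43}t^2\eta^3+\nu^{\frac53}t^2\eta^2+\nu t\eta^2+\nu^{\frac43}t\eta+\nu\big)M_k^*\lesssim(\nu t\eta^2+\nu)M_k^*.
\]
Hence $\|e^{\sqrt\nu t}R_k\|_{L^1L^2}\lesssim\nu^{\frac13}M_k$.

Next, $u_L\cdot\na\om_L=\Gamma\psi_L\,\pa_x\om_L-\pa_x\psi_L\,\Gamma\om_L$. By \eqref{F} and \eqref{A1}, $\|l\om_{L,l}\|_\infty\lesssim\eta^{\frac32}M_l^*$ and $\|(\Gamma\om_L)_l\|=\|F_l'\|\lesssim M_l^*$. So \eqref{uL}, \eqref{sum} and \eqref{shear} give
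\[
\|\Lambda(u_L\cdot\na\om_L+u_L^{(2)}\pa_y\bar\om)\|_{L^2}\lesssim\la t\ra^{-1}e^{-\frac12\nu t^2}\nu^{\frac13}E_0.
\]
Altogether, $\|e^{\sqrt\nu t}\Lambda(\mathfrak E-2\pa_x\zeta)\|_{L^1(0,\infty;L^2)}\lesssim\cE_0$. For the remaining term, \eqref{zeta} gives $\|\pa_x\zeta\|_{L^1(0,T_0;L^2)}\lesssim\cE_0$, while \eqref{ZH} and \eqref{zeta2} give $\|\Lambda\cA\pa_x\zeta\|_{X'}\lesssim\nu^{\frac13}E_0$.
\end{proof}

\section{\texorpdfstring{Linear estimates for the system \eqref{Pe}}{Linear estimates for the remainder}}\label{S3}
\subsection{Resolvent and space-time estimates}
Resolvent bounds of the following kind were established for the Poiseuille flow and for symmetric flows in \cite{DL2,CDLZ,CLSZ}. Space-time estimates with a similar range of forcing terms appear in \cite{CJWZ} for the Kolmogorov flow. We need profiles without symmetry and the weight $(\nu k^2y^2)^{\frac13}$, so we give a direct proof.

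\begin{lemma}\label{res}
Let $k\ne0$ and $\lambda\in\mathbb R$, and let $\cV$ be real with $\|\cV-y^2\|_{C^2}\le\nu^{\frac13}$. If $w\in H^1_0$ solves
\[
-\nu\Delta_kw+ik\big((\cV-\lambda)w-2\Delta_k^{-1}w\big)=g,
\]
then $\|w\|_{Z_k}\lesssim\|g\|_{Z_k'}$.
\end{lemma}
\begin{proof}
Take $k\ge1$. Set $\mu=\nu/k$, $q=\cV-\lambda$, $\psi=\Delta_k^{-1}w$, $K=k^{-\frac12}\|g\|_{Z_k'}$ and
\[
|\varphi|_*^2=\mu\|\na_k\varphi\|^2+\int(\mu^{\frac12}+\mu^{\frac13}|y|^{\frac23})|\varphi|^2dy,\qquad S=|w|_*+\|\na_k\psi\|.
\]
We have to show $S\lesssim K$. It suffices to prove $S\lesssim N$, where $N^2=K(K+S)$. By the Riesz representation theorem in $Z_k$, the equation can be written as
\[
qw-2\psi+i\mu\Delta_kw=G_1+G_2,
\]
where $|\la G_1,\varphi\ra|\le K|\varphi|_*$ for all $\varphi\in H^1_0$, and $G_2\in H^1_0$ has $\|\na_kG_2\|\le K$. Testing with $w$ gives
\begin{equation}\label{en}
\mu\|\na_kw\|^2\le N^2,\qquad\int q|w|^2dy+2\|\na_k\psi\|^2\le N^2.
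\end{equation}
Extend functions in $H^1_0$ by zero, and extend $\cV$ to $\mathbb R$ so that $|\cV''-2|\le\nu^{\frac13}$. The minimum point $y_0$ of $\cV$ satisfies $|y_0|\le\nu^{\frac13}$. With $z=y-y_0$, Young's inequality gives
\begin{equation}\label{yz}
\mu^{\frac13}|y|^{\frac23}\le\mu^{\frac13}|z|^{\frac23}+(\mu^{\frac12})^{\frac89}(\mu k^2)^{\frac19}\le\mu^{\frac13}|z|^{\frac23}+\mu^{\frac12}+\mu k^2.
\end{equation}

Let $R$ be a large constant, fixed at the end of the proof. If $\lambda-\cV(y_0)\le R\mu^{\frac12}$, then \eqref{en} yields
\[
\tfrac12\|zw\|^2+2\|\na_k\psi\|^2\le N^2+R\mu^{\frac12}\|w\|^2,\qquad\mu^{\frac12}\|w\|^2\le2\mu^{\frac12}\|w'\|\|zw\|\le2N\|zw\|.
\]
By \eqref{yz} and $\mu^{\frac13}|z|^{\frac23}\le\mu^{\frac12}+z^2$, we conclude that $S\le C(R)N$.

Now assume $\lambda-\cV(y_0)>R\mu^{\frac12}$. The constants below do not depend on $R$. Let $y_-<y_+$ be the zeros of $q$, and put
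\begin{gather*}
a=\tfrac12(y_+-y_-),\quad\delta=(\mu/a)^{\frac13},\quad\e=(\delta/a)^{\frac12},\quad N_1=N+\e S,\\
d=\min_\pm|y-y_\pm|,\quad b=a+d,\quad q_0=(y-y_-)(y-y_+).
\end{gather*}
Then $q=(1+O(\nu^{\frac13}))q_0$, $|q|\sim bd$ and $|q'|+|z|\lesssim b$. Also $a^2\sim\lambda-\cV(y_0)$, so $\e\lesssim R^{-\frac13}$. Since $\mu^{\frac12}=\e a\delta$, \eqref{yz} and \eqref{en} imply
\begin{equation}\label{star}
|\varphi|_*\lesssim\e\big(a\delta\|\na_k\varphi\|+\|b\varphi\|\big),\qquad\e a\delta\|\na_kw\|\le N.
\end{equation}
Define
\[
\beta(\varphi)=a^{-\frac12}\max_\pm|\varphi(y_\pm)|,\quad[\varphi]=\beta(\varphi)+\e\|\na_k\varphi\|,\quad\|\varphi\|_a=\beta(\varphi)+\|\varphi'\|.
\]
Hardy's inequality gives
\begin{equation}\label{Hardy}
\e\|\varphi/(d+\delta)\|\lesssim[\varphi],\qquad\|\varphi/b\|\lesssim\|\varphi\|_a.
\end{equation}
Let $\chi=\min\{1,(d/\delta-1)_+\}$ and $\rho=\chi/q$, so that
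\[
|\rho|\lesssim b^{-1}(d+\delta)^{-1},\qquad|\rho'|\lesssim b^{-1}(d+\delta)^{-2}.
\]
The function $\Theta=2\psi+G_2\in H^1_0$ has $\|\na_k\Theta\|\lesssim S+N$. By the equation and \eqref{en},
\begin{equation}\label{weak}
|\la qw-\Theta,\varphi\ra|\le2N|\varphi|_*\qquad(\varphi\in H^1_0).
\end{equation}

\textbf{Step 1: $[\Theta]\lesssim N_1$.} We treat $y_+$; the point $y_-$ is the same. If $k\delta\ge1$, or if $[y_+-\delta,y_++\delta]\not\subset(-1,1)$, then $|\Theta(y_+)|\lesssim\delta^{\frac12}\|\na_k\Theta\|$, which is enough. Otherwise, let $\varphi$ be the sum of two hat functions supported in $[y_+-\delta,y_+]$ and $[y_+,y_++\delta]$. Their heights can be chosen comparable to $1$ and such that $\int q\varphi=0$. Then $|\varphi|_*\lesssim a^{\frac12}\delta$ and
\[
\Big|\int qw\varphi\,dy\Big|=\Big|\int q\,(w-w(y_+))\varphi\,dy\Big|\lesssim a\delta^{\frac52}\|w'\|\le a^{\frac12}\delta N.
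\]
So $|\int\Theta\varphi|\lesssim a^{\frac12}\delta N$ by \eqref{weak}. Hence $|\Theta(y_+)|\lesssim a^{\frac12}N+\delta^{\frac12}\|\Theta'\|$, as required.

\textbf{Step 2: $\e\|bw\|+|w|_*\lesssim N_1$.} We have $|b^2\rho|\lesssim a/\delta$ and $|(b^2\rho)'|\lesssim b/\delta^2$. Thus $|b^2\rho w|_*\lesssim\e^{-2}(N+\e\|bw\|)$ by \eqref{star}. Taking $\varphi=b^2\rho w$ in \eqref{weak} and using \eqref{Hardy}, we obtain
\[
\e^2\int\chi b^2|w|^2dy\lesssim([\Theta]+N)\,\e\|bw\|+N^2.
\]
Inside the critical layers,
\[
\e^2\int_{d\le2\delta}b^2|w|^2\lesssim\e^2\int_{2\delta\le d\le3\delta}b^2|w|^2+(\e a\delta)^2\|w'\|^2\le\e^2\int\chi b^2|w|^2+N^2.
\]
The claim follows from Step 1 and \eqref{star}.

\textbf{Step 3: An equation for $\Theta$.} Let $\varphi\in H^1_0$. By \eqref{star}, \eqref{Hardy} and Step 2,
\[
|\rho\varphi|_*\lesssim[\varphi],\qquad|\la(1-\chi)w,\varphi\ra|\lesssim\e^2\|bw\|\|\varphi/(d+\delta)\|\lesssim N_1[\varphi].
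\]
Testing \eqref{weak} with $\rho\varphi$ therefore gives $|\la w-\rho\Theta,\varphi\ra|\lesssim N_1[\varphi]$. Introduce the form
\[
Q(\phi,\varphi)=\int_{\mathbb R}(\phi'\overline{\varphi'}+2\rho\phi\overline\varphi)dy.
\]
Since $2w=\Delta_k(\Theta-G_2)$, we arrive at
\begin{equation}\label{Q}
|Q(\Theta,\varphi)+k^2\la\Theta,\varphi\ra|\lesssim N_1\big(\|\na_k\varphi\|+\beta(\varphi)\big).
\end{equation}
We also have
\begin{equation}\label{Qb}
|Q(\phi,\varphi)|\lesssim\|\phi\|_a\|\varphi\|_a\qquad(\phi,\varphi\in H^1(\mathbb R)).
\end{equation}
Indeed, if $\varphi(y_\pm)=0$, then $\int|\rho\phi\varphi|\lesssim\|\phi/b\|\|\varphi/d\|\lesssim\|\phi\|_a\|\varphi'\|$, and symmetrically in $\phi$. It remains to consider the hat functions $h_\pm=(1-|y-y_\pm|/a)_+$, whose product vanishes. On the support of $h_\pm$ we have $1/q=1/(q'(y_\pm)(y-y_\pm))+O(a^{-2})$, and $\chi h_\pm^2$ is even about $y_\pm$. Hence $|\int\rho h_\pm^2|\lesssim a^{-1}$, which proves \eqref{Qb}.

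\textbf{Step 4: Coercivity.} Let $\Theta_1=\Theta-\sum_\pm\Theta(y_\pm)h_\pm$. Step 1 gives $\|\Theta-\Theta_1\|_a\lesssim N_1$. By \eqref{Q} with $\varphi=\Theta$ and by \eqref{Qb},
\[
Q(\Theta_1,\Theta_1)+k^2\|\Theta\|^2\lesssim N_1(S+N).
\]
Let $p$ be the positive multiple of $q_0\mathbf 1_{(y_-,y_+)}$ with $\|p'\|=1$. Write $\Theta_1=\alpha p+\Theta_2$ with $\la\Theta_2',p'\ra=0$. On $(-1,1)$, if $\varphi(\pm1)=0$ and $\varphi'=\sum_{j\ge1}c_jP_j$ in orthonormal Legendre polynomials, then
\[
\int\frac{|\varphi|^2}{1-y^2}\,dy=\sum_{j\ge1}\frac{|c_j|^2}{j(j+1)}.
\]
After rescaling, this gives $\int_{y_-}^{y_+}|\Theta_1|^2/|q_0|\le\frac12|\alpha|^2+\frac16\|\Theta_2'\|^2$. As $\rho\ge0$ outside $(y_-,y_+)$, we get
\[
Q(\Theta_1,\Theta_1)\ge\tfrac23\|\Theta_2'\|^2-C\nu^{\frac13}\|\Theta_1'\|^2.
\]
Consequently
\begin{equation}\label{N2}
\|\Theta-\alpha p\|_a+k\|\Theta\|\lesssim N_2,\qquad N_2^2:=N_1(S+N)+\nu^{\frac13}S^2.
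\end{equation}

It remains to bound $\alpha$. If $ka\ge\frac14$, then
\[
a|\alpha|\sim\|\alpha p\|\lesssim\|\Theta\|+a\|\Theta-\alpha p\|_a\lesssim aN_2.
\]
If $ka<\frac14$, then $h_+\in H^1_0(-1,1)$, and \eqref{Q}--\eqref{N2} give $|\alpha||Q(p,h_+)|\lesssim a^{-\frac12}N_2$. Since $\rho q_0\ge0$,
\[
Q(q_0\mathbf 1_{(y_-,y_+)},h_+)\ge\int_{y_-}^{y_+}q_0'h_+'\,dy=a,
\]
so $Q(p,h_+)\gtrsim a^{-\frac12}$. In both cases $|\alpha|\lesssim N_2$, and thus $\|\na_k\Theta\|\lesssim N_2$. Together with Step 2, this gives
\[
S^2\lesssim(N+\e S)(S+N)+\nu^{\frac13}S^2.
\]
For $R$ large and $\nu$ small, $S\lesssim N$ follows.
\end{proof}

\begin{lemma}\label{ST}
There exists $\kappa\in(0,\frac12]$ with the following property. If $k\in\mathbb Z$ and $\cL_kf=g$ on $[t_0,t_1]\subset[0,\infty)$, with $f(t,\pm1)=0$, then
\begin{equation}\label{st}
\|\cA f\|_{X_k}\lesssim\|\cA f(t_0)\|+\|\cA g\|_{X_k'}.
\end{equation}
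If $k\ne0$ and $\pa_tf+ik(y^2f-2\Delta_k^{-1}f)=g_1+g_2$ on $[0,t_1]$, with $g_2(t)\in H^1_0$, then
\begin{equation}\label{inv}
\|f\|_{L^\infty L^2}\lesssim\|f(0)\|+\|g_1\|_{L^1L^2}+|k|^{-\frac12}\|\na_kg_2\|_{L^2L^2}.
\end{equation}
\end{lemma}
\begin{proof}
For $k=0$, \eqref{st} is the energy estimate for the heat equation. Let $k\neq0$.

\textbf{Step 1: A frozen profile.} Let $\mathcal B=-\nu\Delta_k+ik(\cV-2\Delta_k^{-1})$ with $\cV$ as in Lemma \ref{res}, and let $\pa_tf+\mathcal Bf=g$. Suppose first that $f(t_0)=0$ and $g\in L^2Z_k'$. Extend $g$ by zero; the solution then decays exponentially. Plancherel's theorem in time and Lemma \ref{res} give $\|f\|_{L^2Z_k}\lesssim\|g\|_{L^2Z_k'}$. As $\cV-2\Delta_k^{-1}$ is self-adjoint, the energy identity then gives $\|f\|_{L^\infty L^2}\lesssim\|g\|_{L^2Z_k'}$.

The adjoint of $\mathcal B$ is obtained by replacing $k$ with $-k$. So the last bound yields, by duality, $\|e^{-t\mathcal B}h\|_{L^2(0,\infty;Z_k)}\lesssim\|h\|$. The semigroup is contractive on $L^2$. By Duhamel's formula and Minkowski's inequality, for general data,
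\begin{equation}\label{fr}
\|f\|_{X_k}\lesssim\|f(t_0)\|+\|g\|_{X_k'}.
\end{equation}
Take $\cV=y^2$, use \eqref{ZH}, and let $\nu\to0$. The semigroups converge strongly, locally uniformly in time, since $ik(y^2-2\Delta_k^{-1})$ is bounded and $e^{\nu t\Delta_k}$ tends strongly to the identity. This proves \eqref{inv}.

\textbf{Step 2: The moving profile.} By \eqref{Zs}, for every bounded function $b(y)$,
\begin{equation}\label{mult}
\|bf\|_{Z_k'}\le\nu^{-\frac12}\|b\|_\infty\|f\|_{Z_k},\qquad\|kbf\|_{Z_k'}\le\nu^{-\frac23}\|b\|_\infty\|f\|_{Z_k}.
\end{equation}
Let $\chi_j(t)$, $j\geq0$, be the partition of unity by hat functions centred at $s_j=t_0+j\nu^{-\frac7{12}}$. The function $\chi_j\cA f$ solves the frozen equation with $\cV=U(s_j)$ and forcing
\[
\chi_j\cA g+\big(\chi_j'+\kappa\sqrt\nu\chi_j-ik(U-U(s_j))\chi_j\big)\cA f.
\]
Apply \eqref{fr}, \eqref{mult} and \eqref{shear}, and sum the squares over $j$. We obtain
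\[
\|\cA f\|_{X_k}\lesssim\|\cA f(t_0)\|+\|\cA g\|_{X_k'}+(\kappa+\nu^{\frac1{12}})\|\cA f\|_{X_k}.
\]
The last term is absorbed when $\kappa$ and $\nu$ are small.
\end{proof}

\subsection{Oscillating forces and the temporal decomposition}
We begin with two estimates for the transport equation.

\begin{lemma}\label{tr}
Let $n\ne0$, let $\cI$ be a time interval, and let $h\in L^2(\cI;H^1_0)$. Then
\[
\Big\||V'|^{\frac12}\int_{\cI}e^{insV}h(s)ds\Big\|^2\lesssim|n|^{-1}\|h\|_{L^2L^2}\|\pa_yh\|_{L^2L^2}\le n^{-2}\|\na_nh\|^2_{L^2L^2}.
\]
\end{lemma}
\begin{proof}
Let $\hat h(\xi,y)=\int_{\cI}e^{i\xi s}h(s,y)ds$. Then $|\hat h(\xi,y)|^2\le2\|\hat h(\xi)\|\|\pa_y\hat h(\xi)\|$. The left side equals $\int|V'||\hat h(nV(y),y)|^2dy$. Substitute $\xi=nV(y)$ on each of the two intervals where $V$ is monotone, and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{echo}
Let $k\neq n$ be nonzero integers, let $h\in L^2(0,\infty;H^1_0)$, and put
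\[
p(t)=\int_0^te^{-i(kt-ns)V}V'h(s)ds.
\]
Then
\[
|k|^{\frac12}\|\na_k\Delta_k^{-1}p\|_{L^2(0,\infty;L^2)}\lesssim\min\{|k|,|n|\}^{-1}\|\na_nh\|_{L^2L^2}.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1: A scalar estimate.} For $[y_1,y_2]\subset[-1,1]$ put
\[
\mathcal K(\xi)=\int_{y_1}^{y_2}e^{-i\xi V}V'dy=\int_{V(y_1)}^{V(y_2)}e^{-i\xi v}dv,\qquad|\mathcal K(\xi)|\le\frac2{|\xi|}.
\]
We claim that, for compactly supported $a,b\in L^2(0,\infty)$,
\begin{equation}\label{sc}
\Big|\iint_{0<s<t}\mathcal K(kt-ns)a(s)b(t)\,ds\,dt\Big|\lesssim|k|^{-\frac12}\|a\|_{L^2}\|b\|_{L^2}.
\end{equation}
Suppose $|n|\le|k|$. Then $k-n$ is a nonzero integer with the sign of $k$. For $r\in(0,1)$,
\[
|k-nr|=|k|(1-r)+|k-n|r\ge\max\{1,|k|(1-r)\}\ge|k|^{\frac12}(1-r)^{\frac12}.
\]
With $s=rt$, the left side of \eqref{sc} is therefore at most
\[
2|k|^{-\frac12}\int_0^1(1-r)^{-\frac12}\int_0^\infty|a(rt)b(t)|\,dt\,dr\le2\pi|k|^{-\frac12}\|a\|_{L^2}\|b\|_{L^2}.
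\]
If $|n|>|k|$, the same argument bounds the integral over $0<t<s$, with $|n|^{-\frac12}$ in place of $|k|^{-\frac12}$. The integral over the whole quadrant is at most $2\pi|kn|^{-\frac12}\|a\|_{L^2}\|b\|_{L^2}$, by the Cauchy--Schwarz inequality in $v$ and Plancherel's theorem. Subtracting gives \eqref{sc}.

\textbf{Step 2: Superposition in $y$.} By duality, it suffices to estimate
\[
\int\la p,\varphi\ra dt=\iint_{0<s<t}\int_{-1}^1e^{-i(kt-ns)V}V'h(s,y)\overline{\varphi(t,y)}\,dy\,ds\,dt
\]
for $\varphi\in L^2H^1_0$ with compact support in time. Let $N=\min\{|k|,|n|\}$, and divide $[-1,1]$ into intervals $O$ of length $1/N$. On such an interval, with left endpoint $y_O$,
\[
h(s,y)=h(s,y_O)+\int_O\mathbf 1_{z<y}\,\pa_yh(s,z)dz,
\]
and
\[
\|h(\cdot,y_O)\|_{L^2_s}+\int_O\|\pa_yh(\cdot,z)\|_{L^2_s}dz\lesssim N^{-\frac12}\|\na_Nh\|_{L^2L^2(O)}.
\]
The same holds for $\varphi$. Insert both representations and apply \eqref{sc} on subintervals of $O$. The contribution of $O$ is at most
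\[
C|k|^{-\frac12}N^{-1}\|\na_nh\|_{L^2L^2(O)}\|\na_k\varphi\|_{L^2L^2(O)}.
\]
Summation over $O$ finishes the proof.
\end{proof}

The next proposition is the counterpart of the windowed estimate of \cite{CJLM}.

\begin{proposition}\label{win}
Let $l,n$ be nonzero integers, $k=l+n$ and $\mathfrak n=\min\{\la k\ra,|n|\}$. For $h\in L^2(T_0,T;H^1_0)$, let $f$ solve
\[
\cL_kf=e^{-iltV}V'h,\qquad f(t,\pm1)=0,\qquad f(T_0)=0.
\]
Then $\|\cA f\|_{X_k}\lesssim\mathfrak n^{-1}\|e^{\sqrt\nu t}\cN\|_{L^2(T_0,T)}$, where
\[
\cN(t)=\|\na_nh\|+\nu^{\frac13}|l|t\|\na_n(V'h)\|+\eta^{-1}\|h\|.
\]
\end{proposition}
\begin{proof}
If $\nu k^2>1$, then \eqref{Zs} with $s=2$ bounds the force in $Z_k'$ by $C\|h\|\le C|n|^{-1}\cN$, and \eqref{st} applies. Assume from now on that $\nu k^2\le1$, and extend $h$ by zero.

\textbf{Step 1: The pieces.} For $m\ge0$ put
\begin{gather*}
\tau=\nu^{-\frac13}\max\{1,|k|\}^{-\frac23},\qquad\tau_m=T_0+m\tau,\qquad\cI_m=[\tau_m,\tau_{m+1}],\\
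p_m(t)=\int_{\cI_m\cap\{s<t\}}e^{-i(kt-ns)V}V'h(s)ds,\qquad B_m=\mathfrak n^{-1}\|\cN\|_{L^2(\cI_m)}.
\end{gather*}
We claim that, for $\tau_m\le t\le\tau_{m+2}$,
\begin{equation}\label{pm}
\||V'|^{-\frac12}p_m(t)\|+(\nu\tau)^{\frac12}\|\na_kp_m(t)\|\lesssim B_m.
\end{equation}
The first term is bounded by Lemma \ref{tr}. Since $\nu k^2\tau\le1$, only $\pa_yp_m$ remains. Using $kt-ns=k(t-s)+ls$, we have
\[
\pa_yp_m=\int_{\cI_m\cap\{s<t\}}e^{-i(kt-ns)V}\big((V'h)'-ik(t-s)(V')^2h-ils(V')^2h\big)ds.
\]
We bound the first term by the Cauchy--Schwarz inequality. For the other two we apply Lemma \ref{tr} to $(t-s)h$ and to $sV'h$. With time norms over $\cI_m$, this gives
\[
\|\pa_yp_m\|\lesssim\Big(\tau^{\frac12}+\frac{|k|\tau}{|n|}\Big)\|\na_nh\|_{L^2L^2}+\frac{|l|}{|n|}\|s\na_n(V'h)\|_{L^2L^2}.
\]
The choice of $\tau$ ensures $\nu^{\frac12}\tau\lesssim\la k\ra^{-1}$, $\nu k^2\tau^3\le1$ and $(\nu\tau)^{\frac12}\le\nu^{\frac13}$. This proves \eqref{pm}.

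Let $\chi_m(t)$ equal $1$ for $t\le\tau_{m+1}$, vanish for $t\ge\tau_{m+2}$, and be affine in between. Set $P_m=\chi_mp_m$ and $P=\sum_mP_m$. At each time at most two terms are nonzero. Since $(\pa_t+ikV)p_m=\mathbf 1_{\cI_m}e^{-iltV}V'h$, we have $(f-P)(T_0)=0$ and
\begin{equation}\label{fP}
\cL_k(f-P)=\sum_m\big(-\chi_m'p_m+\nu\Delta_kP_m+2ik\Delta_k^{-1}P_m-ik(U-V)P_m\big).
\end{equation}

\textbf{Step 2: The case $k\ne0$.} Here $(\nu|k|)^{\frac12}+(\nu k^2y^2)^{\frac13}\le2/\tau$. So \eqref{pm} and Lemma \ref{echo} give $\|P_m\|_{X_k}\lesssim B_m$. By \eqref{ZH}, \eqref{mult} and \eqref{shear}, the last three terms in \eqref{fP} are bounded in $Z_k'$ by $C(1+\nu^{\frac23}t)\|P_m\|_{Z_k}$.

For the first term, note that $\tau^{-1}|V'|^{\frac23}\lesssim(\nu k^2y^2)^{\frac13}+\nu^{\frac59}|k|^{\frac23}$. By \eqref{Zs} with $s=\frac23$, this implies $\||V'|^{\frac13}\varphi\|\lesssim\tau^{\frac12}\|\varphi\|_{Z_k}$. By duality and \eqref{pm},
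\[
\|\chi_m'p_m\|_{L^2Z_k'}\lesssim\tau^{-1}\cdot\tau^{\frac12}\cdot\tau^{\frac12}\sup_{t\le\tau_{m+2}}\||V'|^{-\frac13}p_m\|\lesssim B_m.
\]
On $[\tau_m,\tau_{m+2}]$ we have $e^{\kappa\sqrt\nu t}(1+\nu^{\frac23}t)\lesssim e^{\sqrt\nu\tau_m}$. The bounded overlap and \eqref{st} now give
\[
\|\cA P\|_{X_k}^2+\|\cA(f-P)\|_{X_k}^2\lesssim\sum_me^{2\sqrt\nu\tau_m}B_m^2,
\]
which is the desired estimate.

\textbf{Step 3: The case $k=0$.} The last two terms in \eqref{fP} are absent. By \eqref{pm}, $\|P\|_{X_0}^2+\|\nu P''\|^2_{L^2Z_0'}\lesssim\sum_mB_m^2$. We put the first term in $L^1L^2$. On $\cI_m$ we have $\|h\|\le\eta\cN\lesssim(1+m)^{-\frac32}\cN$. The first inequality of Lemma \ref{tr} therefore gives
\[
\sum_m\|\chi_m'p_m\|_{L^1L^2}\lesssim\sum_m(1+m)^{-\frac34}B_m\lesssim\Big(\sum_mB_m^2\Big)^{\frac12}.
\]
We conclude by \eqref{st}.
\end{proof}

\section{\texorpdfstring{Nonlinear estimates for \eqref{Pe} when $t\le\nu^{-\frac16}$}{Nonlinear estimates for short times}}
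\begin{proposition}\label{short}
For $0\le t\le T_0$ we have $\|\om_e(t)\|_{L^2}\lesssim\cE_0$.
\end{proposition}
\begin{proof}
The operators $U\pa_x$, $\pa_x\Delta^{-1}$ and $\tilde u\cdot\na$ are skew-symmetric, so they drop out of the energy identity. By \eqref{F}, $\|\na_l\om_{L,l}\|\lesssim\la t\ra M_l$. Young's convolution inequality, \eqref{A3}, \eqref{sum} and \eqref{shear} give
\[
\|u_e\cdot\na\om_L\|_{L^2}+\|u_e^{(2)}\pa_y\bar\om\|_{L^2}\lesssim\nu^{\frac13}\la t\ra\|\om_e\|_{L^2}.
\]
Hence $\frac d{dt}\|\om_e\|_{L^2}\le C\nu^{\frac13}\la t\ra\|\om_e\|_{L^2}+\|\mathfrak E\|_{L^2}$. Since $\nu^{\frac13}T_0^2=1$, the result follows from Gr\"onwall's inequality and Proposition \ref{err}.
\end{proof}

\section{\texorpdfstring{Nonlinear estimates for \eqref{Pe} when $t>\nu^{-\frac16}$}{Nonlinear estimates for long times}}
In this section all time norms are taken over $[T_0,T]$ with $T<\infty$. Let
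\begin{gather*}
\|f\|_W=\|f\|_{L^\infty L^2}+\nu^{\frac12}\|\na f\|_{L^2L^2},\\
\|f\|_Y=\|f\|_W+\nu^{\frac14}\|f_{\neq}\|_{L^2L^2}+\||D_x|^{\frac14}\na\Delta^{-1}f\|_{L^2L^2}.
\end{gather*}
From the definition of $X$,
\begin{equation}\label{Y}
\|f\|_Y\lesssim\|f\|_W+\|\Lambda^{-1}f\|_X\lesssim\|f\|_X.
\end{equation}
We set
\[
\cE=\|\cA\om_e\|_Y,\qquad\vartheta=c+\nu^{-\frac9{14}}\cE.
\]
By \eqref{A4} and H\"older's inequality in $(t,k)$,
\begin{equation}\label{ue}
\Big\|e^{\kappa\sqrt\nu t}\big(|k|^{\frac14}\|u_{e,k}\|_\infty+|k|^{\frac34}\|u_{e,k}\|\big)\Big\|_{L^2_t\ell^2_k}\lesssim\nu^{-\frac17}\cE.
\end{equation}
We split $\om_e=\om_r+\om_b$, where both parts vanish at the walls and
\begin{align}
\cL\om_r&=-u_e\cdot\na\om_L-u_e^{(2)}\pa_y\bar\om-\mathfrak E,&\om_r(T_0)&=0,\label{omr}\\
\cL\om_b&=-\tilde u\cdot\na\om_e,&\om_b(T_0)&=\om_e(T_0).\label{omb}
\end{align}

\subsection{\texorpdfstring{Estimate of $\om_r$}{Estimate of the reaction part}}
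\begin{proposition}\label{pr}
We have $\|\Lambda\cA\om_r\|_X\lesssim\cE_0+(c+\nu^{\frac16})\cE$.
\end{proposition}
\begin{proof}
Write
\[
u_e\cdot\na\om_L=-tV'u_e^{(2)}\pa_x\om_L+\big(u_e^{(1)}\pa_x\om_L+u_e^{(2)}\Gamma\om_L\big).
\]
By linearity, we may estimate the response to each force in \eqref{omr} separately.

\textbf{Step 1: The reaction term.} Its $k$-th mode is the sum of $e^{-iltV}V'h$ over nonzero $l,n$ with $l+n=k$, where $h=iltF_lu_{e,n}^{(2)}$. Put $r=\min\{|l|,|n|\}^{-\frac12}$. By \eqref{A1},
\[
\|\na_n(\varphi_1\varphi_2)\|\lesssim r\|\na_l\varphi_1\|\|\na_n\varphi_2\|,\qquad\|\varphi_1\varphi_2\|\lesssim r\|\varphi_1\|\|\na_n\varphi_2\|.
\]
Also $\|\na_nu_{e,n}^{(2)}\|=|n|\|u_{e,n}\|$. Using \eqref{F} and $\|V'-2y\|_{C^1}\le\nu^{\frac13}$, we get
\begin{align*}
\cN&\lesssim r|n|\|u_{e,n}\|\Big(|l|t\|\na_lF_l\|+\nu^{\frac13}l^2t^2\|\na_l(V'F_l)\|+\eta^{-1}|l|t\|F_l\|\Big)\\
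&\lesssim r|n|\|u_{e,n}\|\Big(t\eta+\nu^{\frac13}|l|t^2\eta(\delta_l+\nu^{\frac13})\Big)M_l^*.
\end{align*}
Since $|l|\delta_l\le\sigma^{-\frac32}$, the last bracket is at most $\nu^{-\frac13}(\sigma\eta+\sigma^{\frac12}\eta+\nu|l|t^2)$. The Gaussian factor in $M_l^*$ then gives
\[
e^{\sqrt\nu t}\cN\lesssim\nu^{-\frac13}M_l\,r|n|\|u_{e,n}\|.
\]
Moreover,
\[
\la k\ra^{\frac14}\mathfrak n^{-1}r|n|\lesssim|l|^{\frac14}|n|^{\frac14}.
\]
Indeed, for $|k|\ge|n|/2$ the left side is $O(\la k\ra^{\frac14})$. For $|k|<|n|/2$ we have $|l|\sim|n|$, and it is $O(|n|^{\frac12})$. Let $f$ be the response to the reaction term. Proposition \ref{win}, Young's convolution inequality and \eqref{sum} give
\[
\|\Lambda\cA f\|_X\lesssim\nu^{-\frac13}E_0\||D_x|^{\frac14}u_e\|_{L^2L^2}\le c\,\cE.
\]

\textbf{Step 2: The other forces.} By \eqref{A3} and \eqref{F},
\begin{align*}
\|\Lambda\cA(u_e^{(1)}\pa_x\om_L+u_e^{(2)}\Gamma\om_L)\|_{L^1L^2}
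&\lesssim\|\om_e\|_{L^\infty L^2}\sum_{l\neq0}|l|^{\frac14}\|e^{\sqrt\nu t}\na_lF_l\|_{L^1L^2}\\
&\lesssim\cE E_0\|\eta\|_{L^1_t}\lesssim c\,\cE.
\end{align*}
By \eqref{ZH} and \eqref{shear}, $\la k\ra^{\frac14}\|u^{(2)}_{e,k}\pa_y\bar\om\|_{Z_k'}\lesssim\nu^{\frac13}|k|^{\frac34}\|u_{e,k}\|$. Thus \eqref{ue} gives
\[
\|\Lambda\cA(u_e^{(2)}\pa_y\bar\om)\|_{X'}\lesssim\nu^{\frac13-\frac17}\cE\le\nu^{\frac16}\cE.
\]
The force $\mathfrak E$ is covered by Proposition \ref{err}. An application of \eqref{st} finishes the proof.
\end{proof}

\subsection{\texorpdfstring{Estimate of $\om_b$}{Estimate of the transported part}}
\begin{lemma}\label{trans}
We have
\[
\|e^{\kappa\sqrt\nu t}\tilde u^{(2)}\|_{L^2_tL^\infty_yL^2_x}\lesssim\nu^{\frac12}\vartheta,\qquad\|\Lambda^{-1}\cA(\tilde u\cdot\na\om_e)\|_{X'}\lesssim\vartheta\cE.
\]
\end{lemma}
\begin{proof}
The embedding $H^{\frac14}(\mathbb T)\subset L^4(\mathbb T)$ and \eqref{ue} give
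\begin{equation}\label{L4}
\|\cA u_{e,\neq}\|_{L^2_tL^\infty_yL^4_x}\lesssim\nu^{-\frac17}\cE.
\end{equation}
Since $u_{e,0}^{(2)}=0$, the first claim follows from \eqref{L4} and \eqref{uL2}. For the second, write
\[
\tilde u\cdot\na\om_e=\pa_y(u_L^{(2)}\om_e)+\pa_x(u_L^{(1)}\om_e)+u_{e,0}^{(1)}\pa_x\om_e+\operatorname{div}(u_{e,\neq}\om_e).
\]
Let $K_1,\dots,K_4$ be the norms $\|\Lambda^{-1}\cA\,\cdot\|_{X'}$ of the four terms.

By \eqref{Xd} and \eqref{uL2}, $K_1\lesssim\nu^{-\frac12}\nu^{\frac16}E_0\cE\le c\,\cE$.

For $K_2$, let $g=\cA(u_L^{(1)}\om_e)$. By \eqref{uL}, $\|g(t)\|_{L^2}\lesssim t^{-1}e^{-\frac14\nu t^2}E_0\cE$. We put the modes $|k|\le\nu^{-\frac25}$ in $L^1L^2$, and use the divergence form for the others. Then
\[
K_2\lesssim\nu^{-\frac3{10}}\|g\|_{L^1L^2}+\nu^{-\frac12+\frac1{10}}\|g\|_{L^2L^2}\lesssim\big(\nu^{-\frac3{10}}|\ln\nu|+\nu^{-\frac{19}{60}}\big)E_0\cE\lesssim c\,\cE.
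\]

For $K_3$, \eqref{A3} gives $\|u_{e,0}\|_\infty\lesssim\cE$. By \eqref{Zs} with $s=\frac12$,
\begin{align*}
K_3&\lesssim\nu^{-\frac14}\cE\||D_x|^{\frac12}\cA\om_e\|_{L^2L^2}\\
&\le\nu^{-\frac14}\cE\|\cA\om_{e,\neq}\|_{L^2L^2}^{\frac12}\|\pa_x\cA\om_e\|_{L^2L^2}^{\frac12}\le\nu^{-\frac58}\cE^2.
\end{align*}

Finally, the embedding $L^{\frac43}(\mathbb T)\subset H^{-\frac14}(\mathbb T)$, \eqref{Xd} and \eqref{L4} give
\[
K_4\lesssim\nu^{-\frac12}\|\cA u_{e,\neq}\|_{L^2_tL^\infty_yL^4_x}\|\om_e\|_{L^\infty L^2}\lesssim\nu^{-\frac9{14}}\cE^2.
\]
As $\frac58<\frac9{14}$, the lemma follows.
\end{proof}

\begin{proposition}\label{pb}
If $\vartheta\le1$, then $\|\cA\om_b\|_Y\lesssim\cE_0+\vartheta^{\frac12}\cE+\|\Lambda\cA\om_r\|_X$.
\end{proposition}
\begin{proof}
By \eqref{st}, Proposition \ref{short} and Lemma \ref{trans},
\begin{equation}\label{low}
\nu^{\frac14}\|\cA\om_{b,\neq}\|_{L^2L^2}\lesssim\|\Lambda^{-1}\cA\om_b\|_X\lesssim\cE_0+\vartheta\cE.
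\end{equation}
To recover the missing quarter of a derivative, test \eqref{omb} with $\cA^2\om_b=\cA^2\om_e-\cA^2\om_r$:
\begin{align*}
\frac12\frac d{dt}\|\cA\om_b\|_{L^2}^2+\nu\|\na\cA\om_b\|_{L^2}^2={}&\kappa\sqrt\nu\|\cA\om_{b,\neq}\|_{L^2}^2+\la\cA(\tilde u\cdot\na\om_e),\cA\om_r\ra\\
&-\la\tilde u\cdot\na\om_e,\cA^2\om_e\ra.
\end{align*}
We integrate in time. The first term on the right is controlled by \eqref{low}. The second contributes at most $C\vartheta\cE\|\Lambda\cA\om_r\|_X$, by \eqref{Xd} and Lemma \ref{trans}. Since $\tilde u\cdot\na$ is skew-symmetric,
\[
\la\tilde u\cdot\na\om_e,\cA^2\om_e\ra=(e^{2\kappa\sqrt\nu t}-1)\la\tilde u^{(2)}\pa_y\om_{e,0},\om_{e,\neq}\ra.
\]
The time integral of this term is bounded by
\[
\|e^{\kappa\sqrt\nu t}\tilde u^{(2)}\|_{L^2_tL^\infty_yL^2_x}\|\pa_y\om_{e,0}\|_{L^2L^2}\|\cA\om_e\|_{L^\infty L^2}\lesssim\vartheta\cE^2.
\]
Hence $\|\cA\om_b\|_W^2\lesssim\cE_0^2+\vartheta\cE^2+\|\Lambda\cA\om_r\|_X^2$. We conclude by \eqref{Y} and \eqref{low}.
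\end{proof}

\subsection{\texorpdfstring{Estimate of $\om_e$ and proof of Theorem \ref{main}}{Proof of the main theorem}}
\begin{proposition}\label{fin}
If $c$ and $\nu_0$ are small enough, then $\cE\lesssim\cE_0$ for every $T>T_0$.
\end{proposition}
\begin{proof}
By the standard two-dimensional theory, $\om\in C([0,\infty);H^2\cap H^1_0)$. So $\cE$ is finite and continuous in $T$. By Proposition \ref{short}, it is $O(\nu^{\frac23}|\ln\nu|)$ at $T=T_0$.

Note that $\frac9{14}<\frac{13}{20}<\frac23$. As long as $\cE\le\nu^{\frac{13}{20}}$, we have $\vartheta\le c+\nu^{\frac1{140}}\le1$. Then \eqref{Y} and Propositions \ref{pr} and \ref{pb} give
\[
\cE\le C\cE_0+C\big(c+\nu^{\frac1{140}}\big)^{\frac12}\cE.
\]
For small $c$ and $\nu_0$, this yields $\cE\le2C\cE_0\le2C\nu^{\frac23}|\ln\nu|\le\frac12\nu^{\frac{13}{20}}$. By continuity, the bound holds for all $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
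Propositions \ref{short} and \ref{fin} give
\[
\sup_{t\ge0}\|\cA\om_e(t)\|_{L^2}\lesssim\cE_0,\qquad\|\cA u_{e,\neq}\|_{L^2(0,\infty;L^2)}\lesssim T_0^{\frac12}\cE_0\lesssim E_0.
\]
By Proposition \ref{app},
\[
\|\om_L(t)\|_{L^2}\lesssim(1+\nu t^3)^{-1}e^{-\frac12\nu t^2}E_0,\qquad\|u_L(t)\|_{L^\infty}\lesssim\la t\ra^{-1}e^{-\frac12\nu t^2}E_0.
\]
Since $\om_{\neq}=\om_L+\om_{e,\neq}$ and $\om_0-\bar\om=\om_{e,0}$, all the stated estimates follow.
\end{proof}

\appendix
\section{Elliptic estimates}
\begin{lemma}
Let $k\neq0$. For $f\in H^1$, $\phi\in H^2\cap H^1_0$, $w\in H^1_0$ and $u=\na_k\Delta_k^{-1}w$,
\begin{gather}
\|f\|_\infty\lesssim\|f\|^{\frac12}\|\na_kf\|^{\frac12}\le|k|^{-\frac12}\|\na_kf\|,\label{A1}\\
\|\na_k\phi\|^2\le\|\phi\|\|\Delta_k\phi\|,\qquad\|\Delta_k\phi\|^2=\|\phi''\|^2+2k^2\|\phi'\|^2+k^4\|\phi\|^2,\label{A2}\\
\la k\ra^{\frac12}\|u\|_\infty\lesssim\|w\|,\label{A3}\\
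|k|^{\frac14}\|u\|_\infty+|k|^{\frac34}\|u\|\lesssim\big(|k|^{\frac14}\|u\|\big)^{\frac57}\|\na_kw\|^{\frac27}.\label{A4}
\end{gather}
The bound \eqref{A3} also holds for $k=0$. If $\zeta\in H^1_0$ and $\Delta_k\zeta=g_1'+g_2$, then
\begin{equation}\label{A5}
\|\na_k\zeta\|\lesssim\|g_1\|+|k|^{-\frac12}\|g_2\|_{L^1},\qquad\|\na_k\zeta\|_\infty\lesssim\|g_1\|_\infty+\|g_2\|_{L^1}.
\end{equation}
\end{lemma}
\begin{proof}
The bound \eqref{A1} is the one-dimensional Gagliardo--Nirenberg inequality, and \eqref{A2} follows by integration by parts. In particular $\|\na_ku\|=\|w\|$, which gives \eqref{A3}. For $k=0$, use that $\pa_y\Delta_0^{-1}w$ has mean zero and derivative $w$.

We have $\|w\|^2\le\|u\|\|\na_kw\|$, so $\|u\|_\infty\lesssim\|u\|^{\frac34}\|\na_kw\|^{\frac14}$. Together with $k^2\|u\|\le\|\na_kw\|$, this implies \eqref{A4}.

The first bound in \eqref{A5} follows by testing with $\zeta$ and using \eqref{A1}. For the second, the Green function of $\Delta_k$ is
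\[
\mathcal G(y,z)=-\frac{\sinh\big(k(1+\min\{y,z\})\big)\sinh\big(k(1-\max\{y,z\})\big)}{k\sinh2k}.
\]
For $y\neq z$ and $i,j\in\{0,1\}$ it satisfies $|\pa_y^i\pa_z^j\mathcal G|\lesssim|k|^{i+j-1}e^{-|k||y-z|}$. Differentiate $\zeta=\int(\mathcal Gg_2-\pa_z\mathcal G\,g_1)dz$ in $y$. The jump of $\pa_z\mathcal G$ on the diagonal contributes $g_1(y)$, and the kernel bounds control the remaining terms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGM} J. Bedrossian, P. Germain, and N. Masmoudi, {\it Stability of the Couette flow at high Reynolds numbers in two dimensions and three dimensions}, Bull. Amer. Math. Soc. 56 (2019), 373--414.

\bibitem{BVW} J. Bedrossian, V. Vicol, and F. Wang, {\it The Sobolev stability threshold for 2D shear flows near Couette}, J. Nonlinear Sci. 28 (2018), 2051--2075.

\bibitem{BCJ} R. Beekie, S. Chen, and H. Jia, {\it Optimal linear inviscid damping and vorticity depletion for non-monotonic shear flows}, arXiv:2610.08912.

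\bibitem{BH} R. Beekie and S. He, {\it Transition threshold for strictly monotone shear flows in Sobolev spaces}, arXiv:2409.09219.

\bibitem{BM} F. Bouchet and H. Morita, {\it Large time behavior and asymptotic stability of the 2D Euler and linearized Euler equations}, Physica D 239 (2010), 948--966.

\bibitem{CDLZ} Q. Chen, S. Ding, Z. Lin, and Z. Zhang, {\it Nonlinear stability for 3-D plane Poiseuille flow in a finite channel}, arXiv:2310.11694.

\bibitem{CJWZ} Q. Chen, H. Jia, D. Wei, and Z. Zhang, {\it Asymptotic stability of the Kolmogorov flow at high Reynolds numbers}, arXiv:2510.13181.

\bibitem{CJLM} Q. Chen, J. Jin, Z. Li, and C. Miao, {\it Asymptotic stability of the 2D Boussinesq equations around Couette flow in infinite channel}, arXiv:2610.10005.

\bibitem{CLSZ} Q. Chen, H. Li, S. Shen, and Z. Zhang, {\it Asymptotic stability of the symmetric flow via inviscid damping and enhanced dissipation}, preprint, 2025.

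\bibitem{CLM} Q. Chen, Z. Li, and C. Miao, {\it The optimal transition threshold for the 2D Couette flow in the infinite channel}, Commun. Math. Phys. 407 (2026), 182.

\bibitem{Ch} X. Chen, {\it Stability thresholds for the two-dimensional plane Poiseuille flow}, arXiv:2612.05218.

\bibitem{CEW} M. Coti Zelati, T. M. Elgindi, and K. Widmayer, {\it Enhanced dissipation in the Navier--Stokes equations near the Poiseuille flow}, Commun. Math. Phys. 378 (2020), 987--1010.

\bibitem{DZ} A. Del Zotto, {\it Enhanced dissipation and transition threshold for the Poiseuille flow in a periodic strip}, SIAM J. Math. Anal. 55 (2023), 4410--4424.

\bibitem{DL1} S. Ding and Z. Lin, {\it Enhanced dissipation and transition threshold for the 2-D plane Poiseuille flow via resolvent estimate}, arXiv:2008.10057.

\bibitem{DL2} S. Ding and Z. Lin, {\it Stability for the 2-D plane Poiseuille flow in finite channel}, arXiv:2401.00417.

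\bibitem{LZZ} T. Liang, C. Zhai, and X. Zhai, {\it Enhanced dissipation and stability threshold for the Navier--Stokes equations near Poiseuille flow}, arXiv:2609.35185.

\bibitem{MZ} N. Masmoudi and W. Zhao, {\it Stability threshold of two-dimensional Couette flow in Sobolev spaces}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 245--325.

\bibitem{TTRD} L. Trefethen, A. Trefethen, S. Reddy, and T. Driscoll, {\it Hydrodynamic stability without eigenvalues}, Science 261 (1993), 578--584.

\bibitem{WZ23} D. Wei and Z. Zhang, {\it Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow}, Tunis. J. Math. 5 (2023), 573--592.

\bibitem{WZ26} D. Wei and Z. Zhang, {\it Asymptotic stability threshold of the 2D Couette flow in a finite channel}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43 (2026), 501--540.

\bibitem{WZZ} D. Wei, Z. Zhang, and W. Zhao, {\it Linear inviscid damping and vorticity depletion for shear flows}, Ann. PDE 5 (2019), 3.

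\bibitem{WZZhu} D. Wei, Z. Zhang, and H. Zhu, {\it Linear inviscid damping for the $\beta$-plane equation}, Commun. Math. Phys. 375 (2020), 127--174.

\bibitem{Zh} N. Zhang, {\it Nonlinear stability of two-dimensional Poiseuille flow via a dilation multiplier}, arXiv:2611.28750.

\end{thebibliography}
\end{document}
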